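\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\AMP}{\mathsf{AMP}}
\newcommand{\GD}{\mathsf{GD}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}

\title{Posterior Sampling in Spiked Models via\\ Entropy and Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montanari and Wu proved that a discretized diffusion, with drift computed by approximate message passing, samples the posterior of the spiked Wigner model in Wasserstein distance once the signal-to-noise ratio exceeds a constant. We give a short proof of their theorem, for the same algorithms and for both discrete and continuous priors.

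The proof never analyzes the posterior mean. We solve for the noise that would steer the sampler to the planted signal, compute its relative entropy, and couple it to Gaussian noise by Talagrand's inequality. This removes the need for stochastic calculus, path regularity, overlap concentration, the exact replica formula, and state evolution with spectral initialization.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\theta\in\R^n$ have i.i.d.\ entries with law $\pi$, normalized to have unit second moment, and suppose that we observe
\begin{equation}\label{eq:model}
X=\frac{\beta}{n}\theta\theta^{\sT}+W .
\end{equation}
The noise $W\sim\mathrm{GOE}(n)$ is independent of $\theta$, with variance $1/n$ off the diagonal and $2/n$ on it. We wish to sample from the posterior $\mu_X=\P(\theta\in\cdot\mid X)$.

The main theorem of Montanari and Wu \cite[Theorems 3 and 4]{MW} states that, for $\beta\ge\beta_0(\pi)$, a bounded number of steps of a diffusion sampler achieves Wasserstein error $\xi\sqrt n$, for any prescribed $\xi>0$. Their proof compares the sampler with the stochastic localization process. It shows that approximate message passing (AMP) approximates the posterior mean, that this mean moves regularly in time, and that the computed drift is Lipschitz.

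This paper proves the same theorem from two observations.
\begin{itemize}
\item[$(i)$] There is a unique noise sequence that makes the sampler follow a given path $t\theta+G(t)$, with $G$ a Brownian motion. Its relative entropy with respect to Gaussian noise is the accumulated risk of the drift minus a mutual information. If the two nearly cancel, a transport inequality couples the sampler to $\theta$ itself, which is an exact posterior sample.
\item[$(ii)$] The risk and the stability of the drift both follow by comparing it with one reference vector. This vector is used only in the analysis, so it may be built with knowledge of $\theta$.
\end{itemize}

\subsection{Contributions}

\paragraph{A sampling criterion without the posterior mean.}
Theorem~\ref{thm:gen} derives a Wasserstein guarantee from a lower bound on a mutual information, together with the risk and stability of the drift. It makes no assumption on the posterior mean, and its proof is in discrete time.

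\paragraph{A short proof for the spiked model.}
Theorems~\ref{thm:disc} and~\ref{thm:cont} are the two cases of the Montanari--Wu theorem. In the continuous case, four moments of $\pi$ suffice in place of eight. The argument replaces Appendices B, C, D and G of \cite{MW}, as follows.
\begin{center}
\small
\begin{tabular}{p{0.46\textwidth}|p{0.46\textwidth}}
Used in \cite{MW} & Used here\\ \hline
Localization SDE and path regularity & Not needed\\[2pt]
Exact asymptotic Bayes risk \cite{LM} & A one-sided interpolation (Lemma~\ref{lem:info})\\[2pt]
Overlap concentration for symmetric priors & A sign carries at most one bit\\[2pt]
State evolution from a spectral start \cite{MV} & State evolution for pure noise, from an independent start\\[2pt]
Nonlinear change of variables in AMP & Divided differences
\end{tabular}
\end{center}
The outside results that we use are stated in Appendix~\ref{app:prelim}. None of them concerns sampling or the spiked model. The paper \cite{MW} also has a separate result on linear regression, deduced from the landscape analysis of \cite{CFLM}, which we do not treat.

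\subsection{Notations}
We write $\langle x,y\rangle_n=\langle x,y\rangle/n$ and $\|x\|_n=\|x\|_2/\sqrt n$. Scalar functions act on vectors entrywise. The distance $W_2$ is defined by the cost $\|x-y\|_2^2$, and $I(\,\cdot\,;\,\cdot\,)$ is mutual information. ``With high probability'' (w.h.p.) means with probability tending to one as $n\to\infty$, all other parameters being fixed. We write $o_{L^1}(1)$ for a random variable that tends to zero in $L^1$. The constants $C,c>0$ depend only on $\pi$ and may change from line to line.

\section{Further related work}

Stochastic localization is due to Eldan \cite{Eld}. El Alaoui, Montanari and Sellke \cite{EMS} turned it into a sampling algorithm, and \cite{MW} follows their scheme of proof. For the prior $\pi=\mathrm{Unif}\{\pm1\}$, total variation guarantees are now known for other algorithms: Li \cite{Li} treats all $\beta>1$, and Paliy and Sohn \cite{PS} treat Glauber dynamics at large $\beta$. These stronger conclusions rest on quantitative overlap estimates and on functional inequalities within a phase, respectively. They do not cover general priors, for which we know of no proof other than the original one.

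Several steps below have precedents. The entropy identity \eqref{eq:KL} is that of Reeves and Pfister \cite[Lemma 2]{RP}. Relative entropy guarantees of order $o(n)$ for related samplers appear in \cite{MeiWu}; as pointed out in \cite{MW}, such bounds alone do not control $W_2$. Passing from entropy to transport through the driving noise and Gronwall's lemma is the method of Djellout, Guillin and Wu \cite{DGW} for diffusions.

The upper bound on $I(\theta;X)$ that we reprove is the Guerra-type bound of Krzakala, Xu and Zdeborov\'a \cite{KXZ}. Matching an integrated AMP risk with a mutual information is the area argument of \cite{DM,DAM}. The reference vector comes from Bolthausen's iteration \cite{Bol}. That AMP contracts at large $\beta$, because only a small submatrix of $X$ is active, was shown by Celentano, Fan and Mei \cite{CFM} for $\pm1$ signals and extended in \cite{MW}. We keep this mechanism and shorten its proof. Our contribution is to combine these tools in a way that bypasses the posterior mean.

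\section{General sampling scheme}\label{sec:gen}

For each $n$, let $\theta\in\R^n$ and the data $D$ be jointly distributed random vectors, with $\sup_n\E\|\theta\|_n^4<\infty$. Let $G$ be an independent standard Brownian motion in $\R^n$, and put
\[
y(t)=t\theta+G(t).
\]
An \emph{oracle} is a measurable function $\hat m(y,t)\in\R^n$ that may also depend on $D$. Given $L$, $\Delta$ and standard Gaussian noise $w=(w_0,\dots,w_{L-1})\in\R^{nL}$, the sampler computes
\begin{equation}\label{eq:sampler}
\hat y_0=0,\qquad
\hat y_{\ell+1}=\hat y_\ell+\Delta\,\hat m(\hat y_\ell,\ell\Delta)+\sqrt\Delta\,w_\ell,\qquad
\hat\theta=\hat m(\hat y_L,L\Delta).
\end{equation}
We assume that the following conditions hold for a constant $C_*$ and a non-increasing function $t\mapsto e_t\in[0,1]$ with $\lim_{t\to\infty}e_t=0$.
\begin{itemize}
\item[$\mathsf{(A1)}$] (Information)
\[
\limsup_{S\to\infty}\,\limsup_{n\to\infty}\Big\{\int_0^S e_t\,\dd t-\frac2n I(\theta;y(S)\mid D)\Big\}\le0 .
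\]
\item[$\mathsf{(A2)}$] (Risk and stability) For all $S,\eps>0$ we are given an oracle with $\|\hat m\|_n\le C_*$, called the $(S,\eps)$-oracle, such that for each fixed $t\in[0,S]$, w.h.p.,
\begin{gather*}
\big|\,\|\hat m(y(t),t)-\theta\|_n^2-e_t\big|\le\eps,\\
\|\hat m(y,t)-\hat m(y(t),t)\|_n\le C_*\|y-y(t)\|_n+\eps\quad\text{for all }y\in\R^n .
\end{gather*}
\end{itemize}

\begin{theorem}\label{thm:gen}
Assume $\mathsf{(A1)}$ and $\mathsf{(A2)}$, and let $\xi>0$. There are $T,\eps,L$, depending only on $\xi$, $C_*$ and $(e_t)$, with the following property. The Gaussian noise $w$ can be coupled with $(\theta,D)$ so that $w$ is independent of $D$ and the sampler \eqref{eq:sampler}, run with the $(T,\eps)$-oracle and $\Delta=T/L$, satisfies
\[
\E\big[\|\hat\theta-\theta\|_n^2\,\big|\,D\big]\le\xi^2+o_{L^1}(1).
\]
\end{theorem}
The proof is in Appendix~\ref{app:gen}.

\section{Main results: Spiked matrix model}

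\subsection{General setting}\label{sec:setting}

We recall the algorithms of \cite{MW}. Let $(\Theta,N)\sim\pi\otimes\mathsf N(0,1)$ and $Z_\gamma=\gamma\Theta+\sqrt\gamma N$, and define
\[
F(z;\gamma)=\E[\Theta\mid Z_\gamma=z],\qquad \mmse(\gamma)=\E\big(\Theta-F(Z_\gamma;\gamma)\big)^2 .
\]
Let $\nu$ be a top eigenvector of $X$ with $\|\nu\|_n^2=\beta^2(\beta^2-1)$. On input $(y,t)$, Bayes AMP starts from $z^0=\nu$ and $\gamma^0=\beta^2-1$, and iterates
\begin{equation}\label{eq:AMP}
\begin{aligned}
m^k&=F(z^k;\gamma^k), & z^{k+1}&=\beta Xm^k+y-b^km^{k-1},\\
b^k&=\beta^2\mmse(\gamma^k),\qquad & \gamma^{k+1}&=\beta^2+t-b^k .
\end{aligned}
\end{equation}
The vector $m^{-1}$ is left unspecified in \cite{MW}. Our proof covers both $m^{-1}=0$ and $m^{-1}=\nu/\beta^2$.

The global sign is handled as follows. If $\pi$ is symmetric, the output is $\theta^{\alg}=s\hat\theta$, with $s$ an independent uniform sign. Otherwise the characteristic function of $\pi$ is not real, and we fix $\omega=\omega(\pi)$ with $\E\sin(\omega\Theta)>0$. The vector $\nu$ is then first multiplied by the sign of
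\begin{equation}\label{eq:test}
\frac1n\sum_{i=1}^n\sin\Big(\frac{\omega\nu_i}{\beta^2-1}\Big),
\end{equation}
and the output is $\theta^{\alg}=\hat\theta$. We denote by $\mu_X^{\alg}$ the law of $\theta^{\alg}$ given $X$.

\subsection{Discrete priors}

Algorithm 2 of \cite{MW} is the sampler \eqref{eq:sampler} with oracle $\hat m(y,t)=m^{K_{\AMP}}$.

\begin{theorem}[{\cite[Theorem 3]{MW}}]\label{thm:disc}
Let $\pi$ have finite support. There is $\beta_0=\beta_0(\pi)$ such that, whenever $\beta\ge\beta_0$ and $\xi>0$, one can choose $K_{\AMP},L,\Delta$ as functions of $(\beta,\xi,\pi)$ so that
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\P\big(W_2(\mu_X,\mu_X^{\alg})\le\xi\sqrt n\big)=1 .
\end{equation}
\end{theorem}

\subsection{Continuous priors}

Let $\gamma_t=\lim_k\gamma^k$, which exists for $\beta\ge3$ by Appendix~\ref{app:setup}, and put
\begin{equation}\label{eq:et}
e_t=\mmse(\gamma_t),\qquad q_t=1-e_t,\qquad b_t=\beta^2e_t .
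\end{equation}
Let $h(\,\cdot\,;\gamma)$ be the Legendre transform of $z\mapsto\log\E e^{z\Theta-\gamma\Theta^2/2}$. The TAP free energy is
\[
\cF(m)=-\frac\beta2\langle m,Xm\rangle+\frac{b_t}2\|m\|_2^2+\sum_{i=1}^n h(m_i;\gamma_t)-\langle y,m\rangle .
\]
Algorithm 3 of \cite{MW} refines the AMP estimate by gradient descent on a sphere. Set
\[
a=\sqrt{q_t}\,\frac{m^{K_{\AMP}}}{\|m^{K_{\AMP}}\|_n},\qquad
\varphi(x)=\sqrt{q_t}\,\frac{a+x}{\|a+x\|_n}\quad(x\in a^\perp).
\]
Starting from $x^0=0$, iterate $x^{j+1}=x^j-\zeta\nabla(\cF\circ\varphi)(x^j)$ in $a^\perp$. The oracle is $\hat m(y,t)=\varphi(x^{K_{\GD}})$. In the degenerate case $m^{K_{\AMP}}=0$, we set it to zero.

\begin{theorem}[{\cite[Theorem 4]{MW}}]\label{thm:cont}
Let $\pi$ have a finite fourth moment and a density proportional to $e^{-U}$, where $\|U''\|_\infty<\infty$. There is $\beta_0=\beta_0(\pi)$ such that, whenever $\beta\ge\beta_0$ and $\xi>0$, one can choose $K_{\GD},\zeta,L,\Delta$ as functions of $(\beta,\xi,\pi)$ so that \eqref{eq:main} holds with $K_{\AMP}=1$.
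\end{theorem}

Both theorems are proved in Appendix~\ref{app:spiked}.

\begin{remark}
We have corrected three misprints in the description of Algorithm 3 in \cite{MW}. The gradient step is printed with a plus sign, the time step is once printed as $\delta$, and the second argument of $h$ is printed as $\beta^2q_t$. The stationarity computation in \cite[Appendix D.2]{MW} inverts the AMP denoiser, and so requires $\gamma_t=\beta^2q_t+t$ in that place.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BMN} R.~Berthier, A.~Montanari and P.-M.~Nguyen. State evolution for approximate message passing with non-separable functions. \emph{Inf. Inference} 9, 2020. arXiv:1708.03950.
\bibitem{Bol} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
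\bibitem{CFLM} M.~Celentano, Z.~Fan, L.~Lin and S.~Mei. Mean-field variational inference with the TAP free energy: geometric and statistical properties in linear models. arXiv:2311.08442, 2023.
\bibitem{CFM} M.~Celentano, Z.~Fan and S.~Mei. Local convexity of the TAP free energy and AMP convergence for $\mathbb Z_2$-synchronization. \emph{Ann. Statist.} 51, 2023.
\bibitem{DAM} Y.~Deshpande, E.~Abbe and A.~Montanari. Asymptotic mutual information for the balanced binary stochastic block model. \emph{Inf. Inference} 6, 2017.
\bibitem{DM} Y.~Deshpande and A.~Montanari. Information-theoretically optimal sparse PCA. \emph{ISIT}, 2014.
\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32, 2004.
\bibitem{EMS} A.~El Alaoui, A.~Montanari and M.~Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. \emph{FOCS}, 2022.
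\bibitem{Eld} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai and S.~Verd\'u. Estimation in Gaussian noise: properties of the minimum mean-square error. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{KXZ} F.~Krzakala, J.~Xu and L.~Zdeborov\'a. Mutual information in rank-one matrix estimation. \emph{ITW}, 2016. arXiv:1603.08447.
\bibitem{LM} M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{Li} Z.~Li. Efficient posterior sampling for $\mathbb Z_2$ synchronization. arXiv:2610.08199, 2026.
\bibitem{MeiWu} S.~Mei and Y.~Wu. Deep networks as denoising algorithms: sample-efficient learning of diffusion models in high-dimensional graphical models. arXiv:2309.11420, 2023.
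\bibitem{MV} A.~Montanari and R.~Venkataramanan. Estimation of low-rank matrices via approximate message passing. \emph{Ann. Statist.} 49, 2021.
\bibitem{MW} A.~Montanari and Y.~Wu. Posterior sampling in high dimension via diffusion processes. arXiv:2304.11449, 2023.
\bibitem{PS} V.~Paliy and Y.~Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777, 2026.
\bibitem{RP} G.~Reeves and H.~D.~Pfister. Information-theoretic proofs for diffusion sampling. arXiv:2502.02305, 2025.
\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.
\end{thebibliography}

\appendix

\section{Technical preliminaries}\label{app:prelim}

Besides the classical bound $\|W\|_{\op}\le3$ w.h.p., we use the following facts.

\paragraph{Transport \cite{Tal}.} If $Q$ is the standard Gaussian measure in any dimension, then $W_2(P,Q)^2\le2D_{\mathrm{KL}}(P\|Q)$ for every probability measure $P$.

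\paragraph{Variance bounds.} A density proportional to $e^{-V}$ on $\R$, with $0<\kappa_1\le V''\le\kappa_2$, has variance in $[1/\kappa_2,1/\kappa_1]$. These are the Cram\'er--Rao and Brascamp--Lieb \cite{BL} inequalities.

\paragraph{Gaussian channels.} Let $x$ be a square-integrable vector and let $g$ be standard Gaussian, independent of $(x,Y)$. The I-MMSE formula \cite{GSV} states that
\[
\frac{\dd}{\dd s}I(x;\sqrt s\,x+g\mid Y)=\frac12\,\E\big\|x-\E[x\mid \sqrt s\,x+g,\,Y]\big\|_2^2 .
\]
In particular, $\sI(\gamma):=I(\Theta;Z_\gamma)$ has derivative $\mmse(\gamma)/2$. The derivative $F'=\partial_zF$ is the conditional variance of $\Theta$, and
\begin{equation}\label{eq:scalar}
\E F'(Z_\gamma;\gamma)=\mmse(\gamma)\le\frac1{1+\gamma},\qquad
-\mmse'(\gamma)=\E F'(Z_\gamma;\gamma)^2\le\frac3{\gamma^2}.
\end{equation}
The formula for $\mmse'$ is in \cite{GWSV}. The first inequality comes from the estimator $Z_\gamma/(1+\gamma)$. The second follows from $F'(Z_\gamma;\gamma)\le\E[N^2\mid Z_\gamma]/\gamma$ and Jensen's inequality.

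\paragraph{A Hermite inequality.} If $H,\tilde H$ are centered and jointly Gaussian with equal variances, and $f$ is Lipschitz, then
\begin{equation}\label{eq:hermite}
\E\big(f(H)-f(\tilde H)\big)^2\le\E(H-\tilde H)^2\;\E f'(H)^2 .
\end{equation}
Indeed, in terms of the correlation $\rho$ and the Hermite coefficients $f_j$, the two sides are $2\sum_jf_j^2(1-\rho^j)$ and $2\sum_jf_j^2\,j(1-\rho)$.

\paragraph{State evolution \cite[Theorem 3]{BMN}.}
Let $(\theta_i,u_i,x_i^0)_{i\le n}$ be i.i.d.\ copies of a square-integrable triple $(\Theta,Y,H^0)$, independent of $W$, and let $f:\R\to\R$ be Lipschitz. Define a centered Gaussian sequence $(H^k)_{k\ge1}$, independent of the triple, by
\[
\E H^{j+1}H^{k+1}=\E f(Y+H^j)f(Y+H^k),\qquad j,k\ge0,
\]
and assume that its variances are positive. Put $x^1=Wf(u+x^0)$ and
\[
x^{k+1}=Wf(u+x^k)-\E[f'(Y+H^k)]\,f(u+x^{k-1}),\qquad k\ge1 .
\]
Then, for each $k$, the empirical law of $(\theta_i,u_i,x_i^0,\dots,x_i^k)_{i\le n}$ converges in $W_2$, in probability, to the law of $(\Theta,Y,H^0,\dots,H^k)$. This is the cited theorem, applied conditionally on $(\theta,u,x^0)$. We have replaced its memory coefficients by their limits, which changes each iterate by a vanishing amount in $\|\cdot\|_n$.

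\section{Proofs for the general sampling scheme}\label{app:gen}

We prove Theorem~\ref{thm:gen}. The oracles are bounded and $\E\|\theta\|_n^4$ is bounded, so events of vanishing probability contribute $o_{L^1}(1)$ to all squared errors.

\subsection{The entropy of the steering noise}

Fix an $(S,\eps)$-oracle and a horizon $T=L\Delta\le S$. Write $y_\ell=y(\ell\Delta)$ and $\hat m_\ell=\hat m(y_\ell,\ell\Delta)$. The noise that makes the sampler follow $(y_\ell)$ is
\[
v_\ell=\frac{y_{\ell+1}-y_\ell-\Delta\hat m_\ell}{\sqrt\Delta}=g_\ell+\sqrt\Delta\,(\theta-\hat m_\ell),\qquad 0\le\ell<L,
\]
where $g_\ell$, the normalized increment of $G$, is independent of $(D,\theta,y_\ell)$.

We work under $\P(\,\cdot\mid D)$. Let $\cK_T$ be $2/n$ times the relative entropy of the law of $v=(v_\ell)_{\ell<L}$ with respect to the standard Gaussian. Let $J_T$ be $2/n$ times the mutual information between $\theta$ and $y(T)$. Both are functions of $D$, and we claim that
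\begin{equation}\label{eq:KL}
\cK_T=\Delta\sum_{\ell<L}\E\big[\|\theta-\hat m_\ell\|_n^2\,\big|\,D\big]-J_T .
\end{equation}
The normalized increments $(g_\ell+\sqrt\Delta\,\theta)_{\ell<L}$ of $y$ have differential entropy $\frac{nL}2\log(2\pi e)+\frac n2J_T$, since $y(T)$ is a sufficient statistic for $\theta$. The vector $v$ is obtained by subtracting from each increment a function of the earlier ones. This bijection preserves Lebesgue measure, so $v$ has the same entropy. Hence $n\cK_T=\E[\|v\|_2^2\mid D]-nL-nJ_T$, and expanding the square gives \eqref{eq:KL}.

\subsection{The entropy is small}

The random variable $\cR_T=\int_0^Te_t\,\dd t-J_T$ depends neither on the oracle nor on $\Delta$. By \eqref{eq:KL}, the risk bound in $\mathsf{(A2)}$, and the monotonicity of $e_t$,
\begin{equation}\label{eq:KR}
|\cK_T-\cR_T|\le\Delta+T\eps+o_{L^1}(1).
\end{equation}
Take $S$ to be an integer multiple of $T$, and use the same oracle and step size at both horizons. Relative entropy decreases under marginalization, so $0\le\cK_T\le\cK_S$. Applying \eqref{eq:KR} at $T$ and at $S$, we get
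\[
\limsup_{n\to\infty}\E|\cR_T|\le\limsup_{n\to\infty}\E\cR_S+2(\Delta+S\eps).
\]
Let $\Delta,\eps\to0$ and then $S\to\infty$. By $\mathsf{(A1)}$, $\cR_T=o_{L^1}(1)$. Returning to \eqref{eq:KR}, we conclude that for all fixed parameters
\begin{equation}\label{eq:Ksmall}
\cK_T\le\Delta+T\eps+o_{L^1}(1).
\end{equation}

\subsection{The coupling}

Now use the $(T,\eps)$-oracle. Conditionally on $D$, Talagrand's inequality couples $v$ with a standard Gaussian vector $w$ so that $\sum_\ell\E[\|v_\ell-w_\ell\|_n^2\mid D]\le\cK_T$. The conditional law of $w$ does not depend on $D$, so $w$ is independent of $D$. By Cauchy--Schwarz, $V=\sqrt\Delta\sum_\ell\|v_\ell-w_\ell\|_n$ satisfies $\E[V^2\mid D]\le T\cK_T$.

The sequences $\hat y_\ell$ and $y_\ell$ obey the same recursion \eqref{eq:sampler}, driven by $w$ and $v$ respectively. W.h.p., the bounds in $\mathsf{(A2)}$ hold at all $L+1$ grid points. On this event,
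\[
\|\hat y_\ell-y_\ell\|_n\le V+T\eps+C_*\Delta\sum_{j<\ell}\|\hat y_j-y_j\|_n ,
\]
and so $\|\hat y_L-y_L\|_n\le e^{C_*T}(V+T\eps)$. With $\Lambda=C_*e^{C_*T}$, condition $\mathsf{(A2)}$ at time $T$ gives
\[
\|\hat\theta-\theta\|_n\le\Lambda V+\Lambda T\eps+\eps+\sqrt{e_T+\eps}.
\]
Squaring and using \eqref{eq:Ksmall},
\[
\E\big[\|\hat\theta-\theta\|_n^2\,\big|\,D\big]\le4\big\{\Lambda^2T(\Delta+T\eps)+\Lambda^2T^2\eps^2+\eps^2+e_T+\eps\big\}+o_{L^1}(1).
\]
Choose $T$ with $e_T\le\xi^2/8$, and then choose $\eps$ and $\Delta=T/L$ small enough. \qed

\section{Proofs for the spiked matrix model}\label{app:spiked}

\subsection{Setup and proof outline}\label{app:setup}

Throughout, $\beta$ exceeds a sufficiently large constant depending only on $\pi$. The top eigenvalue of $X$ is almost surely simple. Let $\nu_+$ be the choice of $\pm\nu$ with $\langle\nu_+,\theta\rangle\ge0$, ties being broken by a fixed rule. We apply Theorem~\ref{thm:gen} with
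\[
D=(X,\nu_+),
\]
with $e_t$ as in \eqref{eq:et}, and with the oracles started from $\nu_+$. Lemma~\ref{lem:info} gives $\mathsf{(A1)}$, and Lemmas~\ref{lem:ref} and~\ref{lem:stab} give $\mathsf{(A2)}$. The knowledge of the sign is removed in Appendix~\ref{app:finish}.

\paragraph{The eigenvector.}
W.h.p., $\|W\|_{\op}\le3$ and $|\|\theta\|_n-1|\le\beta^{-2}$. The top eigenvalue of $X$ is then at least $\beta/2$. Projecting the eigenvector equation onto $\theta^\perp$ shows that the unit eigenvector has a component of norm at most $6/\beta$ there. Hence
\begin{equation}\label{eq:spectral}
\|\nu_+-\beta^2\theta\|_n\le C\beta .
\end{equation}

\paragraph{The scalar recursion.}
Put $\lambda=\beta^2+t$. For $\beta\ge3$ and $\gamma\ge\beta^2-1$, Eq.~\eqref{eq:scalar} gives
\begin{equation}\label{eq:half}
\beta^2\mmse(\gamma)\le1,\qquad -\beta^2\mmse'(\gamma)=\beta^2\,\E F'(Z_\gamma;\gamma)^2\le\tfrac12 .
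\end{equation}
Thus $\gamma\mapsto\lambda-\beta^2\mmse(\gamma)$ is a $\frac12$-contraction from $[\beta^2-1,\infty)$ into $[\lambda-1,\lambda]$. Its fixed point is $\gamma_t=\lambda-b_t=\beta^2q_t+t$.\footnote{This agrees with the definition in \cite{MW} as the minimizer of a potential whose derivative is a positive multiple of $\gamma-\lambda+\beta^2\mmse(\gamma)$. That expression is negative on $(0,\beta^2-1)$ by \eqref{eq:scalar}, and increasing afterwards by \eqref{eq:half}.} All of $b^k,b_t$ lie in $[0,1]$, and for $k\ge1$,
\begin{equation}\label{eq:rate}
\gamma^k,\gamma_t\in[\lambda-1,\lambda],\qquad|\gamma^k-\gamma_t|\le2^{1-k},\qquad|b^k-b_t|\le2^{-k}.
\end{equation}
By \eqref{eq:half}, $t\mapsto\gamma_t$ is increasing and Lipschitz. So $e_t$ is non-increasing, and $e_t\le1/\lambda$. When $t$ is fixed we write $\gamma,q,b$ for $\gamma_t,q_t,b_t$.

\subsection{The information bound}

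\begin{lemma}\label{lem:info}
For every $S>0$,
\[
\liminf_{n\to\infty}\frac1nI(\theta;y(S)\mid D)\ge\frac12\int_0^Se_t\,\dd t-\frac{\beta^2}S .
\]
\end{lemma}
\begin{proof}
Let $\Psi(t)=\sI(\gamma_t)+\beta^2e_t^2/4$. Since $\gamma_t'=1-\beta^2e_t'$, we have $\Psi'(t)=e_t/2$. Since $S\le\gamma_S\le S+\beta^2$, Eq.~\eqref{eq:scalar} gives $\Psi(S)\le\sI(S)+\beta^2/S$. The data $D$ consist of $X$ and one bit, so the chain rule yields
\[
I(\theta;y(S)\mid D)\ge I(\theta;y(S))-I(\theta;D)\ge n\,\sI(S)-I(\theta;X)-\log2 .
\]
It therefore suffices to show that $I(\theta;X)/n\le\Psi(0)+o(1)$.

Let $q=q_0$ and let $g$ be an independent standard Gaussian vector. For $s\in[0,1]$, consider
\[
Y_s=\Big(\sqrt s\,\frac\beta n\theta\theta^{\sT}+W,\ \ \beta\sqrt{(1-s)q}\;\theta+g\Big),\qquad i(s)=\frac1nI(\theta;Y_s).
\]
Then $i(0)=\sI(\gamma_0)$ and $i(1)=I(\theta;X)/n$. Put $r=\E\|\E[\theta\mid Y_s]\|_n^2$. Because $\E[\theta\theta^{\sT}\mid Y_s]\succeq\E[\theta\mid Y_s]\E[\theta\mid Y_s]^{\sT}$, Jensen's inequality gives $\E\|\E[\theta\theta^{\sT}\mid Y_s]\|_F^2\ge n^2r^2$. Apply the I-MMSE formula to each channel given the other, noting that $\sqrt{n/2}\,W$ is standard Gaussian for the Frobenius inner product. Uniformly in $s$, we obtain
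\begin{align*}
i'(s)&\le\frac{\beta^2}4\big(\E\|\theta\|_n^4-r^2\big)-\frac{\beta^2q}2(1-r)\\
&=\frac{\beta^2}4\big\{(1-q)^2-(r-q)^2\big\}+o(1)\le\frac{\beta^2e_0^2}4+o(1).
\end{align*}
Integrating over $s$ finishes the proof.
\end{proof}

\subsection{The reference vector}

\begin{lemma}\label{lem:ref}
Fix $t\ge0$. There is a random vector $\bar z\in\R^n$ such that, with
\[
\bar m=F(\bar z;\gamma),\qquad r=\bar z-\beta X\bar m-y(t)+b\bar m,
\]
the following limits hold in probability: $\|r\|_n\to0$, and the empirical law of $(\theta_i,\bar z_i)_{i\le n}$ converges in $W_2$ to the law of $(\Theta,Z_\gamma)$. In particular, $\|\bar m-\theta\|_n^2\to e_t$ and $\|\bar m\|_n^2\to q$.
\end{lemma}
\begin{proof}
The function $f=\beta F(\,\cdot\,;\gamma)$ is Lipschitz, by bounded support or by the variance bounds. Apply state evolution to $f$, with $u=\beta^2q\,\theta+y(t)$ and an independent $x^0\sim\mathsf N(0,\beta^2qI_n)$. We have $\E F(Z_\gamma;\gamma)^2=q$. By induction, every $H^k$ has variance $\beta^2q$, and $(\Theta,Y+H^k)$ has the law of $(\Theta,Z_\gamma)$. By \eqref{eq:hermite}, applied conditionally on $Y$, and by \eqref{eq:half},
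\[
\E(H^{k+1}-H^k)^2=\E\big(f(Y+H^k)-f(Y+H^{k-1})\big)^2\le\tfrac12\,\E(H^k-H^{k-1})^2 .
\]
For $k\ge1$, the vectors $\tilde z^k=u+x^k$ and $\tilde m^k=F(\tilde z^k;\gamma)$ satisfy $\tilde z^{k+1}=u+\beta W\tilde m^k-b\tilde m^{k-1}$. The residual of $\bar z=\tilde z^k$ is therefore
\[
r=(\tilde z^k-\tilde z^{k+1})+b(\tilde m^k-\tilde m^{k-1})+\beta^2\big(q-\langle\theta,\tilde m^k\rangle_n\big)\theta .
\]
The last term vanishes as $n\to\infty$, because $\E\Theta F(Z_\gamma;\gamma)=q$. The first two vanish as $n\to\infty$ and then $k\to\infty$. Take $\bar z=\tilde z^{k_n}$ with $k_n\to\infty$ sufficiently slowly.
\end{proof}

\subsection{The oracles stay close to the reference vector}

\begin{lemma}\label{lem:stab}
In the setting of Theorem~\ref{thm:disc} or~\ref{thm:cont}, let $S,\eps>0$. The parameters of the oracle can be chosen as functions of $(\beta,S,\eps,\pi)$ so that for each $t\in[0,S]$, w.h.p.,
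\[
\|\hat m(y,t)-\bar m\|_n\le C\|y-y(t)\|_n+\eps\qquad\text{for all }y\in\R^n .
\]
\end{lemma}

Both $\|\hat m\|_n$ and, w.h.p., $\|\bar m\|_n$ are at most $C$. We may therefore assume $\|y-y(t)\|_n\le1$. The high-probability events used below do not depend on $y$.

\begin{proof}[Proof for discrete priors]
Let $M=\|\Theta\|_\infty$, and let $d>0$ be a lower bound on the distance between distinct atoms. Let $\alpha$ be an atom, $\lambda'\ge\beta^2$ and $\gamma'\in[\lambda'-1,\lambda']$. Given $Z_{\gamma'}=z$, the weight of another atom $\alpha'$ relative to $\alpha$ is at most $C\exp\{(z-\lambda'\alpha)(\alpha'-\alpha)-\lambda'(\alpha'-\alpha)^2/2\}$. Hence, with $\tau=Ce^{-c\beta^2}$,
\begin{equation}\label{eq:flat}
|z-\lambda'\alpha|\le\lambda'd/4\quad\Longrightarrow\quad|F(z;\gamma')-\alpha|+F'(z;\gamma')\le\tau .
\end{equation}
Since $Z_\gamma-\lambda\Theta=\sqrt\gamma N-b\Theta$, we may also assume that $\P(|Z_\gamma-\lambda\Theta|\ge\lambda d/8)\le\tau$. It follows that $b=\beta^2e_t\le C\beta^2\tau$. By Lemma~\ref{lem:ref}, the set $\bar B=\{i:|\bar z_i-\lambda\theta_i|\ge\lambda d/8\}$ has at most $2\tau n$ elements w.h.p. Subtracting the definition of $r$ from \eqref{eq:AMP} gives
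\begin{equation}\label{eq:diff}
z^{k+1}-\bar z=\beta X(m^k-\bar m)-b^km^{k-1}+b\bar m+\big(y-y(t)-r\big).
\end{equation}

\emph{Step 1: Few coordinates are active.} Define
\[
B_0=\bar B\cup\{i:|z^0_i-\beta^2\theta_i|>\beta^2d/4\},\qquad
B_k=\bar B\cup\{i:|z_i^k-\bar z_i|>\lambda d/8\}\quad(k\ge1),
\]
and $\rho_k=|B_k|/n$. By \eqref{eq:flat}, $|m_i^k-\bar m_i|\le2\tau$ for $i\notin B_k$. By \eqref{eq:spectral} and Markov's inequality, $\rho_0\le C_0\beta^{-2}$ for some $C_0=C_0(\pi)\ge1$. Whenever $\rho_k\le C_0\beta^{-2}$, we have
\[
\|\beta X(m^k-\bar m)\|_n\le\beta^2M|\langle\theta,m^k-\bar m\rangle_n|+3\beta\|m^k-\bar m\|_n
\le C\big(\beta^2\rho_k+\beta\sqrt{\rho_k}+\beta^2\tau\big)\le C .
\]
Then \eqref{eq:diff} and Markov's inequality give
\begin{equation}\label{eq:trap}
\|z^{k+1}-\bar z\|_n\le C,\qquad\rho_{k+1}\le2\tau+C\lambda^{-2}\le\beta^{-3}.
\end{equation}
By induction, \eqref{eq:trap} holds for all $k\ge0$.

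\emph{Step 2: Small submatrices have small norm.} Let $s=\lfloor2\beta^{-3}n\rfloor$. The unit sphere of $\R^s$ has a $\frac14$-net with at most $9^s$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. For a unit vector $x$ we have $\langle x,Wx\rangle\sim\mathsf N(0,2/n)$, so
\[
\P\Big(\max_{|B|\le s}\|W_{BB}\|_{\op}>\beta^{-5/4}\Big)\le2\Big(\frac{9en}s\Big)^se^{-n\beta^{-5/2}/16}\longrightarrow0 .
\]
Thus, w.h.p., $\beta\|X_{BB}\|_{\op}\le2M^2/\beta+\beta^{-1/4}$ for all $B$ with $|B|\le s$.

\emph{Step 3: Contraction.} For $k\ge1$, let $Q_k\succeq0$ be the diagonal matrix whose squared entries are the divided differences of $F(\,\cdot\,;\gamma)$ between $z_i^k$ and $\bar z_i$. The entries of $Q_k$ are at most $M$, and by \eqref{eq:flat} they are at most $\sqrt\tau$ outside $B_k$. Step 2 with $B=B_k\cup B_{k+1}$ gives
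\[
\beta\|Q_{k+1}XQ_k\|_{\op}\le M^2\beta\|X_{BB}\|_{\op}+2M\sqrt\tau\,\beta\|X\|_{\op}\le\tfrac14 .
\]
Also $bM^2\le\frac14$. Put $p^k=Q_k(z^k-\bar z)$. The derivative $\partial_\gamma F$ is $-\frac12$ times the conditional covariance of $\Theta$ and $\Theta^2$, so it is bounded by $M^3$. By \eqref{eq:rate},
\begin{equation}\label{eq:mp}
\|m^k-\bar m-Q_kp^k\|_n\le C2^{-k}.
\end{equation}
Multiply \eqref{eq:diff} by $Q_{k+1}$, and use \eqref{eq:mp} and $|b^k-b|\le2^{-k}$. With $\eta=\|y-y(t)\|_n+\|r\|_n$, we get for $k\ge2$
\[
\|p^{k+1}\|_n\le\tfrac14\|p^k\|_n+\tfrac14\|p^{k-1}\|_n+M\eta+C\beta^22^{-k}.
\]
Since $\|p^1\|_n,\|p^2\|_n\le C$ by \eqref{eq:trap}, induction gives $\|p^k\|_n\le2M\eta+C\beta^2(3/4)^k$. Hence
\[
\|m^k-\bar m\|_n\le2M^2\eta+C\beta^2(3/4)^k .
\]
As $\|r\|_n\to0$ in probability, it suffices to take $K_{\AMP}$ large.
\end{proof}

\begin{proof}[Proof for continuous priors]
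Here $O(\delta)$ denotes a scalar, vector or matrix of size at most $C\delta$, measured in $|\cdot|$, $\|\cdot\|_n$ or $\|\cdot\|_{\op}$.

\emph{Step 1: One AMP iteration lands near $\theta$.} For $\gamma'\ge\beta^2-1$, the variance bounds give $1/F'(z;\gamma')=\gamma'+O(1)$. Integration by parts gives
\[
z-\gamma'F(z;\gamma')=\E[U'(\Theta)\mid Z_{\gamma'}=z]=O\big(1+|F(z;\gamma')|\big),
\]
so $|F(z;\gamma')-z/\gamma'|\le C(1+|z|/\gamma')/\gamma'$. With \eqref{eq:spectral}, this shows that $m^0=\theta+O(1/\beta)$. W.h.p.\ $y=t\theta+O(1+\sqrt t)$, so $z^1=\lambda\theta+O(\sqrt\lambda)$ and $m^1=\theta+O(1/\beta)$. Since $1-q=e_t\le\beta^{-2}$, we obtain, using Lemma~\ref{lem:ref} for $\bar m$,
\begin{equation}\label{eq:near}
a=\theta+O(1/\beta),\qquad\bar m=\theta+O(1/\beta).
\end{equation}
The point $\bar x=q\bar m/\langle a,\bar m\rangle_n-a$ lies in $a^\perp$. It satisfies $\bar x=O(1/\beta)$ and $\varphi(\bar x)=\sqrt q\,\bar m/\|\bar m\|_n$. Thus $\delta_n:=\|\varphi(\bar x)-\bar m\|_n$ does not depend on $y$, and it tends to zero in probability.

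\emph{Step 2: The Hessian is nearly scalar.} Since $h'(\,\cdot\,;\gamma)$ is the inverse of $F(\,\cdot\,;\gamma)$ and $b+\gamma=\lambda$,
\[
\nabla\cF(\bar m)=r+y(t)-y,\qquad
\nabla^2\cF(m)=\lambda I-\frac{\beta^2}n\theta\theta^{\sT}+O(\beta)\quad\text{for all }m .
\]
In particular $\nabla^2\cF=O(\lambda)$. By \eqref{eq:near}, the restriction of $\nabla^2\cF$ to $a^\perp$ is $\lambda I+O(\beta)$.

The map $\varphi$ is a projection onto a ball, so it is $1$-Lipschitz. Its differential at $0$ is the inclusion of $a^\perp$. Its second differential has Euclidean operator norm at most $C/\sqrt n$, by scaling from the unit sphere. Hence
\[
\mathrm D\varphi(x)=\mathrm D\varphi(0)+O(\|x\|_n),\qquad
\nabla\cF(\varphi(x))=O\big(\lambda\|x\|_n+\lambda/\beta\big).
\]
For $g=\cF\circ\varphi$, the chain rule now gives
\[
\nabla^2g(x)=\mathrm D\varphi^{\sT}\,\nabla^2\cF\,\mathrm D\varphi+\langle\nabla\cF,\mathrm D^2\varphi\rangle
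=\lambda\big\{I+O(\|x\|_n+1/\beta)\big\}.
\]
So $\frac\lambda2I\preceq\nabla^2g\preceq2\lambda I$ on a ball $\|x\|_n\le c_0$, where $c_0=c_0(\pi)\in(0,1)$.

\emph{Step 3: Contraction.} Take $\zeta=1/(2\beta^2+2S)$. On this ball, $x\mapsto x-\zeta\nabla g(x)$ is Lipschitz with constant $1-\zeta\lambda/2$. Moreover,
\[
\|\nabla g(\bar x)\|_n\le\eta:=\|y-y(t)\|_n+\|r\|_n+C\lambda\delta_n ,
\]
and $\eta\le2$ w.h.p. As long as $x^j$ is in the ball, $\|x^{j+1}-\bar x\|_n\le(1-\zeta\lambda/2)\|x^j-\bar x\|_n+\zeta\eta$. By induction,
\[
\|x^j-\bar x\|_n\le(1-\zeta\lambda/2)^j\|\bar x\|_n+2\eta/\lambda .
\]
The right-hand side is $O(1/\beta)$, so the iterates never leave the ball. Therefore
\[
\|\hat m(y,t)-\bar m\|_n\le(1-\zeta\beta^2/2)^{K_{\GD}}+2\eta/\lambda+\delta_n ,
\]
and it suffices to take $K_{\GD}$ large.
\end{proof}

\subsection{Completing the proof of Theorems~\ref{thm:disc} and~\ref{thm:cont}}\label{app:finish}

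Condition $\mathsf{(A1)}$ follows from Lemma~\ref{lem:info}. For $\mathsf{(A2)}$, we may assume $\eps\le1$, and we apply Lemma~\ref{lem:stab} with $\eps/4$. At $y=y(t)$ it gives $\|\hat m(y(t),t)-\bar m\|_n\le\eps/4$. The risk bound then follows from $\|\bar m-\theta\|_n^2\to e_t$, and the stability bound follows from the triangle inequality.

Write $\hat\theta(\nu,w)$ for the output of \eqref{eq:sampler} with initialization $\nu$ and noise $w$. Theorem~\ref{thm:gen}, applied with $\xi/2$, provides parameters and a Gaussian vector $w$, independent of $(X,\nu_+)$, such that
\begin{equation}\label{eq:last}
\E\big[\|\hat\theta(\nu_+,w)-\theta\|_n^2\,\big|\,X\big]\le\xi^2/4+o_{L^1}(1).
\end{equation}

Suppose first that $\pi$ is not symmetric. By \eqref{eq:spectral} and the law of large numbers, the statistic \eqref{eq:test} at $\nu_+$ is w.h.p.\ at least $\E\sin(\omega\Theta)-C/\beta>0$. So the algorithm selects $\nu_+$ w.h.p. When it is driven by $w$, its output has conditional law $\mu_X^{\alg}$ given $X$ and equals $\hat\theta(\nu_+,w)$ w.h.p. The exceptional event adds $o_{L^1}(1)$ to \eqref{eq:last}, and $\theta$ has conditional law $\mu_X$.

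Suppose now that $\pi$ is symmetric. Then $F$ is odd and $h$ is even, so $\hat\theta(-\nu,-w)=-\hat\theta(\nu,w)$. After multiplication by the independent sign $s$, the output has the same law for both choices of $\nu$. Since $w$ is independent of $(X,\nu_+)$, the vector $s\hat\theta(\nu_+,w)$ has conditional law $\mu_X^{\alg}$ given $X$. The vector $s\theta$ has conditional law $\mu_X$, and the two are at distance $\|\hat\theta(\nu_+,w)-\theta\|_n$.

In both cases $W_2(\mu_X,\mu_X^{\alg})^2/n\le\xi^2/4+o_{L^1}(1)$. Markov's inequality, applied to the last term, gives \eqref{eq:main}. \qed

\end{document}
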